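\documentclass{amsbook}

\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ten}{\otimes}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\Pp}{\mathsf{P}_{\!+}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE \textbf{Complete Families of R\'enyi Divergences \\[4pt] in Noncommutative Probability}}

\vskip1.5cm

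{\Large \textbf{Abstract}}
\end{center}

\medskip

Let $(p,q)$ and $(p',q')$ be two pairs of probability vectors. Each pair is the image of the other under a stochastic map if and only if
\begin{equation}
\sum_i p_i^{\alpha} q_i^{1-\alpha} = \sum_j (p_j')^{\alpha} (q_j')^{1-\alpha} \quad \text{for all} \quad 0<\alpha<1. \tag{$\mathrm{H}$}
\end{equation}
We prove a quantum form of this criterion for pairs of density matrices with nested supports. The usual quantum R\'enyi divergences cannot provide it, since they do not distinguish a pair from its transpose. We construct new ones, additive and monotone under channels, by interpolating row and column $L_2$ norms around the unit circle. They are computed by factorization of matrix-valued analytic functions, and they determine the pair up to channels. For pairs with disjoint supports we show that no additive monotones can do this, and we find the optimal rate of exact many-copy conversion into an arbitrary pair.

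\tableofcontents

\chapter*{Introduction}

The comparison of statistical experiments goes back to Blackwell \cite{Bl}. In the commutative theory, R\'enyi divergences play two roles. By $(\mathrm{H})$ they classify pairs of distributions up to stochastic maps \cite{GLW,LC}. By a theorem of Mu, Pomatto, Strack and Tamuz \cite{MPST}, they also govern when many copies of one pair can be turned exactly into many copies of another. It is natural to ask for the same two results in quantum probability.

A \emph{dichotomy} is a pair $X=(\rho,\sigma)$ of density matrices on a finite-dimensional Hilbert space. We write $X \succeq X'$ if some channel (completely positive trace preserving map) sends $\rho$ to $\rho'$ and $\sigma$ to $\sigma'$. We write $X \sim X'$ if $X \succeq X' \succeq X$. An \emph{additive monotone} is a function $\mathbb{D}$ on dichotomies, with values in $[0,\infty]$, such that
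$$\mathbb{D}(X \ten X') = \mathbb{D}(X) + \mathbb{D}(X') \qquad \text{and} \qquad X \succeq X' \ \Rightarrow \ \mathbb{D}(X) \ge \mathbb{D}(X').$$
It is a \emph{quantum R\'enyi divergence} of order $\alpha$ if it equals $\frac{1}{\alpha-1} \log \sum_i p_i^\alpha q_i^{1-\alpha}$ on commuting pairs. The \emph{exact conversion rate} is
$$\mathrm{R}(X \to X') = \sup \big\{ m/n \, \big| \ X^{\ten n} \succeq (X')^{\ten m} \big\}.$$

\vskip5pt

\noindent {\bf Problem 1.} \emph{Find a family of quantum R\'enyi divergences which is sufficient, in the sense that its values determine a dichotomy up to $\sim$.}

\vskip5pt

\noindent {\bf Problem 2.} \emph{Calculate $\mathrm{R}(X \to X')$.}

\vskip5pt

Our main result solves Problem 1 for dichotomies with nested supports, which include any state paired with a Gibbs state. We also show that the problem has no solution without a condition on the supports. We solve Problem 2 when the two states of $X$ have disjoint supports. For general $X$, Problem 2 remains open.

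\vskip15pt

\noindent \textbf{1. Quantum R\'enyi divergences}

\vskip5pt

The best known families are those of Petz \cite{Pe}, the sandwiched divergences \cite{MDSFT,WWY}, the $\alpha$-$z$ divergences \cite{AD}, and the maximal and barycentric ones \cite{Ma,MBV}. All of them take the same value on $X$ and on its time reversal $X^\tp = (\rho^\tp, \sigma^\tp)$. Galke, van Luijk and Wilming \cite{GLW}, who raised the question of sufficiency, observed that this invariance rules out the known families. They therefore posed the problem with positive maps in place of channels, proved that the Petz and maximal families still fail, and conjectured that the sandwiched family succeeds. We treat both versions.

For Problem 2, the rate with vanishing error is a quotient of relative entropies \cite{BST,WW}, and a one-sided variant is governed by the sandwiched divergences \cite{PVW}. For the exact rate, the closest result we know is due to Verhagen, Tomamichel and Haapasalo \cite{VTH}. They obtained it in terms of $\alpha$-$z$ divergences for a class of flat dichotomies, which are direct sums of weighted pairs of pure states.

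\vskip15pt

\noindent \textbf{2. Interpolated divergences}

\vskip5pt

Our starting point is the method of Junge and Parcet \cite{JP} for amalgamated $L_p$ spaces. They compute interpolation norms between row and column spaces by making the left and right factors analytic with Devinatz's theorem, and they carry the contractivity of conditional expectations from the endpoints to the interior. We apply this method to a family of row and column norms spread around the unit circle $\T$.

A \emph{profile} is a pair of step functions $s:\T \to (0,1)$ and $u: \T \to [0,1]$, each constant on finitely many arcs, with $\int u \, dm > 0$. Its \emph{order} is $\alpha = 1 - \int su \, dm$, a number in $(0,1)$. Let $\#_t$ denote the weighted geometric mean. For positive semidefinite $\rho, \sigma \in \M_d$ we define
$$Q_{s,u}(\rho,\sigma) = \inf \Big\{ \int_\T \tr \big[ f^* \, (\rho^s \#_u \sigma^s) \, f \, \rho^{1-s} \big] \, dm \ \Big| \ f \in H^2(\M_d), \ f(0) = 1 \Big\}.$$

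\begin{theo} \label{A}
Let $(s,u)$ be a profile of order $\alpha$. Then
$$\mathbb{D}_{s,u} = \frac{1}{\alpha-1} \log Q_{s,u}$$
is a quantum R\'enyi divergence of order $\alpha$. If $\rho$ and $\sigma$ are invertible, and $A$ is a bounded analytic function with bounded analytic inverse such that $A^*A = \rho^s \#_u \sigma^s$ on $\T$, then
$$Q_{s,u}(\rho,\sigma) = \tr \big( A(0)^* A(0) \, \rho^{1-\bar{s}} \big) \quad \text{with} \quad \bar{s} = \int_\T s \, dm.$$
\end{theo}

Constant profiles with $u=1$ give the Petz divergences. Proving monotonicity by interpolation is an idea of Uhlmann \cite{U}, see also Beigi \cite{Be}. Interpolation of families comes from \cite{CCRSW}. Cwikel and Janson \cite{CJ} found that it depends on how the family is arranged on the circle, and Qiu \cite{Q} analyzed this dependence with matrix Toeplitz operators. It is this dependence that we exploit.

\vskip15pt

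\noindent \textbf{3. The reconstruction theorem}

\vskip5pt

The following is the quantum form of $(\mathrm{H})$.

\begin{theo} \label{B}
Let $X = (\rho,\sigma)$ be a dichotomy with $\operatorname{supp} \rho \subset \operatorname{supp} \sigma$ and let $X'$ be any dichotomy. Then $X \sim X'$ if and only if
$$\mathbb{D}_{s,u}(X) = \mathbb{D}_{s,u}(X') \quad \text{for every profile } (s,u).$$
In particular, if $\mathrm{R}(X \to X') \ge 1$ and $\mathrm{R}(X' \to X) \ge 1$, then $X \sim X'$.
\end{theo}

The proof has three steps. First we switch on $u$ on $k$ small arcs and differentiate. This gives a sum, over the $k!$ orderings of the arcs, of correlation functions for the modular group of $\rho$. Next we separate the orderings by a monodromy argument. Finally, we build the channels from the correlation functions. This last step is essentially the description of an experiment by the moments of its Connes cocycles, due to Gu\c{t}\u{a} and Jen\v{c}ov\'a \cite{GJ}.

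\vskip15pt

\noindent \textbf{4. Disjoint supports}

\vskip5pt

We say that $X$ has \emph{disjoint supports} if $\operatorname{supp} \rho \cap \operatorname{supp} \sigma = \{0\}$. The states may be mixed and need not be orthogonal. Here the relevant quantities are
$$\Lambda_X(a,b) = - \log \big\| \rho^{a/2} \sigma^{b/2} \big\|_{2/(a+b)} \quad \text{for} \quad (a,b) \in [0,1]^2.$$
They come from the norms of the asymmetric $L_p$ spaces of \cite{JP}, with indices $2/a$ and $2/b$. Up to normalization and limits, they are the monotone $\alpha$-$z$ divergences with $\alpha<1$.

\begin{theo} \label{C}
Let $X$ and $X'$ be dichotomies with $\rho\sigma \neq 0$ and $\rho' \sigma' \neq 0$. If $X$ has disjoint supports, then
$$\mathrm{R}(X \to X') = \inf_{(a,b) \in [0,1]^2} \frac{\Lambda_X(a,b)}{\Lambda_{X'}(a,b)}.$$
For every $r>0$ below this value, $X^{\ten n} \succeq (X')^{\ten \lfloor rn \rfloor}$ for all large $n$.
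\end{theo}

No flatness is assumed for either dichotomy, and $X'$ has arbitrary supports. A consequence, Corollary \ref{assisted}, gives the $\alpha$-$z$ divergences an operational meaning for general pairs of states.

\vskip15pt

\noindent \textbf{5. Time reversal}

\vskip5pt

Our last result shows that Theorem \ref{B} needs new divergences, needs channels, and needs a hypothesis on the supports.

\begin{theo} \label{D}
There is a dichotomy $X$ of invertible $3 \times 3$ matrices with the following properties.
\begin{itemize}
\item[i)] $\mathrm{R}(X \to X^\tp) < 1$. Hence transposition invariant monotones do not determine exact conversion rates.
\item[ii)] $X \ten X$ and $X \ten X^\tp$ are not interconvertible by positive trace preserving maps. Hence no family of additive monotones characterizes interconvertibility by such maps.
\item[iii)] Let $\Pi$ be a pair of distinct, nonorthogonal, real pure states in $\C^2$ and let $Y = X \ten \Pi$. Then $Y \not\sim Y^\tp$, but $\mathbb{D}(Y) = \mathbb{D}(Y^\tp)$ for every additive monotone $\mathbb{D}$.
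\end{itemize}
\end{theo}

Part ii) answers the positive map version of the problem in \cite{GLW} in the negative, and so excludes the sandwiched family. Its proof is elementary and we claim no priority for it. As far as we know, no additive monotone which detects transposition had been constructed before.

\vskip15pt

\noindent \textbf{Background and notation.} We write $m$ for normalized Lebesgue measure on $\T$ and $\| \cdot \|_p$ for the Schatten norms. The inner product on $\M_d$ is $\langle x,y \rangle = \tr(x^*y)$, and $L_a$, $R_a$ denote left and right multiplication by $a$. Powers of a positive matrix are taken on its support and vanish on its kernel. Thus $z \mapsto \rho^z$ is entire and $\rho^0$ is the support projection. We use four results from the literature: the basic properties of geometric means, Devinatz's factorization theorem, Takesaki's theorem on conditional expectations, and the monotonicity of $\alpha$-$z$ divergences. Each is stated where it is needed.

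\chapter{Interpolated divergences}

In this chapter we recall two tools and prove Theorem \ref{A}.

\section{Geometric means and analytic factorization}

For positive definite $a,b$ and $0 \le t \le 1$, the geometric mean is
$$a \#_t b = a^{1/2} \big( a^{-1/2} b \, a^{-1/2} \big)^t a^{1/2}.$$
For semidefinite $a,b$ it is the limit of $(a+\varepsilon) \#_t (b+\varepsilon)$ as $\varepsilon \downarrow 0$. It is increasing in each variable and continuous along decreasing sequences. It respects tensor products and direct sums, and $a \#_t b = b \#_{1-t} a$. Moreover, for any linear map $T$ between Hilbert spaces,
\begin{equation} \label{transformer}
T^* a T \le a' \ \text{ and } \ T^* b T \le b' \quad \Rightarrow \quad T^* (a \#_t b) T \le a' \#_t b'.
\end{equation}
See \cite{KA} for these facts. Implication \eqref{transformer} is the interpolation property for Hilbert spaces.

\begin{theorem}[Wiener--Masani \cite{WM}, Devinatz \cite{D}] \label{devinatz}
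Let $W: \T \to \M_d$ be measurable, with $c_1 1 \le W \le c_2 1$ for some $0 < c_1 \le c_2 < \infty$. Then there is $A \in H^\infty(\M_d)$ with $A^{-1} \in H^\infty(\M_d)$ and $A^*A = W$ almost everywhere.
\end{theorem}

Given a step function $s: \T \to (0,1)$, let $h$ be the analytic function on the disc whose real part is the Poisson integral of $s$ and which satisfies $h(0) = \bar{s}$. On $\T$ we write $h = s + i \tilde{s}$. If $s$ has jumps $c_1, c_2, \ldots$ at the points $\omega_1, \omega_2, \ldots$, then
\begin{equation} \label{h}
h(\zeta) = \text{constant} + \frac{i}{\pi} \sum_\nu c_\nu \log (\omega_\nu - \zeta).
\end{equation}
Since $0 < \operatorname{Re} h < 1$, the functions $\rho^{\pm h/2}$ and $\rho^{\pm(1-h)/2}$ are bounded and analytic.

\section{Proof of Theorem A}

\begin{lemma} \label{contraction}
Let $\Psi: \M_{d'} \to \M_d$ be the adjoint of a channel which sends $(\rho,\sigma)$ to $(\rho',\sigma')$. Then, for $0<s<1$, $0 \le u \le 1$ and $x \in \M_{d'}$,
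$$\tr \big[ \Psi(x)^* (\rho^s \#_u \sigma^s) \Psi(x) \rho^{1-s} \big] \le \tr \big[ x^* \big( (\rho')^s \#_u (\sigma')^s \big) x (\rho')^{1-s} \big].$$
\end{lemma}

\begin{proof}
The map $\Psi$ is unital and completely positive, so $\Psi(x)\Psi(x)^* \le \Psi(xx^*)$ and $\Psi(x)^*\Psi(x) \le \Psi(x^*x)$. Regarding $\Psi$ as a map between Hilbert spaces, we get
$$\Psi^* L_\rho \Psi \le L_{\rho'}, \qquad \Psi^* L_\sigma \Psi \le L_{\sigma'}, \qquad \Psi^* R_\rho \Psi \le R_{\rho'}.$$
Left and right multiplications act on different tensor factors of $\M_d$. Therefore
$$(R_\rho \#_s L_\rho) \, \#_u \, (R_\rho \#_s L_\sigma) = \big( L_{\rho^s} R_{\rho^{1-s}} \big) \#_u \big( L_{\sigma^s} R_{\rho^{1-s}} \big) = L_{\rho^s \#_u \sigma^s} R_{\rho^{1-s}}.$$
The assertion follows from three applications of \eqref{transformer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
\textsc{Step 1. The formula.} Let $\rho,\sigma$ be invertible. Theorem \ref{devinatz} provides $A$ as in the statement. Put $B = \rho^{(1-h)/2}$, so that $BB^* = \rho^{1-s}$ on $\T$. The integrand in the definition of $Q_{s,u}$ is $\|AfB\|_2^2$. The map $f \mapsto AfB$ is a bijection of $H^2(\M_d)$, and $f(0)=1$ if and only if $(AfB)(0) = A(0)B(0)$. Among analytic functions with a given value at $0$, the constant one has least norm. Hence
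$$Q_{s,u}(\rho,\sigma) = \|A(0)B(0)\|_2^2 = \tr \big( A(0)^*A(0) \rho^{1-\bar{s}} \big).$$

\noindent \textsc{Step 2. Algebraic properties.} For a tensor product of two invertible pairs we may take $A = A_1 \ten A_2$, and for a direct sum we may take $A = A_1 \oplus A_2$. So $Q_{s,u}$ is multiplicative under tensor products and additive under direct sums. For positive scalars,
$$Q_{s,u}(p,q) = p^{1-\bar{s}} \exp \int_\T \log \big( p^{s(1-u)} q^{su} \big) \, dm = p^\alpha q^{1-\alpha}.$$
For fixed $f$, the integral defining $Q_{s,u}$ is increasing in $(\rho,\sigma)$ and continuous along decreasing sequences. Exchanging two infima shows that $Q_{s,u}$ is also continuous along decreasing sequences. The three identities thus extend to semidefinite pairs.

\vskip3pt

\noindent \textsc{Step 3. Monotonicity.} Let $\Psi$ be as in Lemma \ref{contraction}. If $f \in H^2(\M_{d'})$ and $f(0)=1$, then $\Psi \circ f \in H^2(\M_d)$ and $\Psi(f(0)) = 1$. The lemma gives $Q_{s,u}(X) \le Q_{s,u}(X')$. Taking the trace as the channel, we also get $Q_{s,u}(X) \le 1$, so $\mathbb{D}_{s,u} \ge 0$.
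\end{proof}

\begin{remark}
Replacing $f(\zeta)$ by the entrywise conjugate of $f(\bar{\zeta})$ shows that transposing $X$ has the same effect as reflecting the profile. It is the orientation of the circle that allows $Q_{s,u}$ to detect time reversal.
\end{remark}

\chapter{A reconstruction theorem}

For $k \ge 1$ and $z,w \in \C^k$ with $\sum_j (z_j + w_j) = 1$, we define the \emph{word traces}
$$\tau_X(z,w) = \tr \big( \rho^{z_1} \sigma^{w_1} \cdots \rho^{z_k} \sigma^{w_k} \big).$$
Theorem \ref{B} will follow from the next result.

\begin{theorem} \label{main}
Let $X$ and $X'$ be dichotomies with $\sigma$ and $\sigma'$ invertible. The following are equivalent.
\begin{itemize}
\item[i)] $X \sim X'$.
\item[ii)] $Q_{s,u}(X) = Q_{s,u}(X')$ for every profile.
\item[iii)] $X$ and $X'$ have the same word traces.
\end{itemize}
\end{theorem}

\section{Perturbation of the profile}

Throughout this section $\sigma$ is invertible, and we work in the algebra $\mathcal{N} = \rho^0 \M_d \rho^0$. For $0<s<1$ and $t \in \R$ put
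$$Z_s = \rho^{s/2} \sigma^{-s} \rho^{s/2} \qquad \text{and} \qquad Y_s(t) = \rho^{it} (\log Z_s) \rho^{-it}.$$
Note that $Z_s$ is positive and invertible in $\mathcal{N}$. Given a step function $s$, we obtain a bounded self-adjoint function on $\T$ by setting
$$Y(\zeta) = Y_{s(\zeta)} \big( \tilde{s}(\zeta)/2 \big).$$
It is continuous away from the jumps of $s$.

\begin{lemma} \label{normal}
If $(s,u)$ is a profile with $u<1$, then
$$Q_{s,u}(X) = \inf \Big\{ \int_\T \tr \big( g^* e^{-uY} g \big) \, dm \ \Big| \ g \in H^2(\mathcal{N}), \ g(0) = \rho^{1/2} \Big\}.$$
\end{lemma}

\begin{proof}
Let $T = \sigma^{-s/2} \rho^{s/2}$, so that $T^*T = Z_s$. Since $u<1$, polar decomposition gives $(TT^*)^{1-u} = T (T^*T)^{-u} T^*$. Therefore
$$\rho^s \#_u \sigma^s = \sigma^{s/2} (TT^*)^{1-u} \sigma^{s/2} = \rho^{s/2} Z_s^{-u} \rho^{s/2}.$$
The integrand in the definition of $Q_{s,u}$ is then
$$\big\| Z_s^{-u/2} \rho^{s/2} f \rho^{(1-s)/2} \big\|_2^2.$$
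It depends only on $\rho^0 f \rho^0$, so we may take the infimum over $f \in H^2(\mathcal{N})$ with $f(0) = \rho^0$. The substitution $g = \rho^{h/2} f \rho^{(1-h)/2}$ is a bijection of $H^2(\mathcal{N})$ which turns this condition into $g(0) = \rho^{1/2}$. On $\T$ we have
$$\rho^{s/2} f \rho^{(1-s)/2} = \rho^{-i\tilde{s}/2} \, g \, \rho^{i\tilde{s}/2},$$
so the integrand becomes $\tr(g^* e^{-uY} g)$.
\end{proof}

For a permutation $\pi$ of $\{1,\ldots,k\}$ we consider the rational function
$$K_\pi(\zeta_1, \ldots, \zeta_k) = \prod_{j=1}^{k-1} \frac{\zeta_{\pi(j)}}{\zeta_{\pi(j+1)} - \zeta_{\pi(j)}}.$$
For distinct points $\zeta_j \in \T$ which are not jumps of $s$, we put
$$S_X(\zeta_1, \ldots, \zeta_k) = \sum_\pi K_\pi(\zeta_1, \ldots, \zeta_k) \, \tr \big( \rho \, Y(\zeta_{\pi(1)}) \cdots Y(\zeta_{\pi(k)}) \big).$$

\begin{lemma} \label{derivative}
Let $I_1, \ldots, I_k$ be disjoint closed arcs containing no jump of $s$, and let $u = \sum_j \varepsilon_j 1_{I_j}$. For small $\varepsilon_j>0$, the number $Q_{s,u}(X)$ is given by a convergent power series in $\varepsilon_1, \ldots, \varepsilon_k$. The coefficient of $\varepsilon_1 \cdots \varepsilon_k$ is
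$$- \int_{I_1 \times \cdots \times I_k} S_X \, dm^{\ten k}.$$
\end{lemma}

\begin{proof}
We work in the Hilbert space $L_2(\T;\mathcal{N})$. Let $\Omega$ be the constant function $\rho^{1/2}$ and let $\Pp$ be the orthogonal projection onto the strictly positive frequencies. Write $e^{-uY} = 1+v$, where $v$ acts by left multiplication and has norm less than $1$ for small $\varepsilon_j$. By Lemma \ref{normal}, we must minimize $\langle \Omega + g_0, (1+v)(\Omega+g_0) \rangle$ over $g_0$ in the range of $\Pp$. Since $\Pp \Omega = 0$ and $\|\Omega\|=1$, completing the square gives
\begin{align*}
Q_{s,u}(X) & = 1 + \langle \Omega, v \Omega \rangle - \big\langle \Pp v \Omega, (1 + \Pp v \Pp)^{-1} \Pp v \Omega \big\rangle \\
& = 1 + \sum_{n \ge 1} (-1)^{n-1} \big\langle \Omega, v (\Pp v)^{n-1} \Omega \big\rangle.
\end{align*}
Put $V_j = 1_{I_j} Y$, so that $v = \sum_j (e^{-\varepsilon_j V_j} - 1)$. The last series defines an analytic function of $(\varepsilon_j)$ near $0$. Only the term $n=k$ contributes to the coefficient of $\varepsilon_1 \cdots \varepsilon_k$, which equals
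$$- \sum_\pi \big\langle \Omega, V_{\pi(1)} \Pp V_{\pi(2)} \Pp \cdots \Pp V_{\pi(k)} \Omega \big\rangle.$$
If $\phi$ is supported in a closed arc and $\zeta$ lies outside that arc, then
$$\Pp \phi(\zeta) = \int_\T \frac{\zeta}{\eta - \zeta} \, \phi(\eta) \, dm(\eta).$$
The arcs are disjoint, so this formula applies to each of the $k-1$ projections. The assertion follows.
\end{proof}

\section{Separation of the orderings}

The functions $K_\pi$ are Parke--Taylor factors, and their linear independence is well known. We need a stronger statement.

\begin{lemma} \label{independence}
Let $s$ be a nonconstant step function and let $J_1, \ldots, J_k$ be disjoint open arcs on each of which $s$ is constant. Then the functions
$$K_\pi(\zeta_1, \ldots, \zeta_k) \prod_{j=1}^k e^{i \lambda_j \tilde{s}(\zeta_j)},$$
indexed by permutations $\pi$ and vectors $\lambda \in \R^k$, are linearly independent on $J_1 \times \cdots \times J_k$.
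\end{lemma}

\begin{proof}
On $J_j$ the function $e^{i \lambda_j \tilde{s}}$ is a nonzero constant multiple of $e^{\lambda_j h}$. So a linear relation takes the form of a finite sum
$$\sum_\lambda F_\lambda(\zeta) \prod_j e^{\lambda_j h(\zeta_j)} = 0 \quad \text{with} \quad F_\lambda = \sum_\pi c_{\pi,\lambda} K_\pi.$$
After multiplying by a common denominator we may regard each $F_\lambda$ as a polynomial. By \eqref{h}, the function $h$ extends analytically across each $J_j$. The identity theorem, applied in one variable at a time, extends the relation to the polydisc.

Choose a point $\omega$ at which $s$ has a jump $c \neq 0$. By \eqref{h}, continuation along a loop which winds once around $\omega$ and around no other jump replaces $h$ by $h - 2c$. Let the $j$-th variable run $n_j$ times along this loop. We obtain
$$\sum_\lambda e^{-2c \langle n, \lambda \rangle} F_\lambda(\zeta) \prod_j e^{\lambda_j h(\zeta_j)} = 0 \quad \text{for all} \quad n \in \Z^k.$$
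Since the $\lambda$'s are real, the characters $n \mapsto e^{-2c \langle n,\lambda \rangle}$ are distinct, hence linearly independent. Thus every $F_\lambda$ vanishes.

It remains to see that the $K_\pi$ are linearly independent. Dividing them by $\zeta_1 \cdots \zeta_k$ gives the functions
$$\frac{1}{(\zeta_{\pi(2)} - \zeta_{\pi(1)}) \cdots (\zeta_{\pi(k)} - \zeta_{\pi(k-1)}) \, \zeta_{\pi(k)}}.$$
Multiply a linear relation among them by $\zeta_j$ and set $\zeta_j = 0$. Only the terms with $\pi(k)=j$ survive, and up to sign they become the same functions for the other $k-1$ variables. We conclude by induction on $k$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{A} gives i) $\Rightarrow$ ii). The first two steps below prove ii) $\Rightarrow$ iii), and the third proves iii) $\Rightarrow$ i). Primes denote the objects attached to $X'$.

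\vskip3pt

\noindent \textsc{Step 1.} We claim that for all $k$, all $s_j \in (0,1)$ and all $t_j \in \R$,
\begin{equation} \label{moments}
\tr \big( \rho \, Y_{s_1}(t_1) \cdots Y_{s_k}(t_k) \big) = \tr \big( \rho' \, Y'_{s_1}(t_1) \cdots Y'_{s_k}(t_k) \big).
\end{equation}
Choose disjoint open arcs $J_1, \ldots, J_k$ and a nonconstant step function $s$ which equals $s_j$ on $J_j$. By ii) and Lemma \ref{derivative}, the continuous functions $S_X$ and $S_{X'}$ have the same integral over every product of closed arcs $I_j \subset J_j$. So they agree on $J_1 \times \cdots \times J_k$.

Let $\Delta_\pi(t)$ be the difference of the two sides of \eqref{moments} when the factors are arranged in the order $\pi$. Diagonalizing $\rho$ and $\rho'$, we see that it is a finite sum
$$\Delta_\pi(t) = \sum_{\lambda \in \R^k} c_{\pi,\lambda} \, e^{2i \langle \lambda, t \rangle}.$$
The identity $S_X = S_{X'}$ now reads
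$$\sum_{\pi,\lambda} c_{\pi,\lambda} K_\pi(\zeta) \prod_j e^{i \lambda_j \tilde{s}(\zeta_j)} = 0.$$
By Lemma \ref{independence} all the coefficients vanish. This proves \eqref{moments}.

\vskip3pt

\noindent \textsc{Step 2.} The parameters in \eqref{moments} may be repeated. Summing exponential series, we may therefore replace each factor $Y_s(t)$ by
$$e^{Y_s(t)} = \rho^{a} \sigma^{-a-\bar{a}} \rho^{\bar{a}} \quad \text{with} \quad a = s/2 + it.$$
Consider the entire function on $\C^k \times \C^k$
$$\Phi(a,b) = \tr \Big( \rho \prod_{j=1}^k \rho^{a_j} \sigma^{-a_j-b_j} \rho^{b_j} \Big).$$
We have shown that $\Phi = \Phi'$ when $b = \bar{a}$ and $0 < \operatorname{Re} a_j < 1/2$ for all $j$. This is a set of uniqueness for entire functions, so $\Phi = \Phi'$ everywhere.

By cyclicity of the trace, $\Phi(a,b) = \tau_X(z,w)$ with
$$w_j = -a_j - b_j, \qquad z_1 = 1 + b_k + a_1, \qquad z_j = b_{j-1} + a_j \quad (j \ge 2).$$
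Every $(z,w)$ of total sum $1$ arises in this way. Indeed, take $a_1=0$ and solve successively for $b_1, a_2, b_2, \ldots, b_k$. The equation for $z_1$ then holds automatically. This proves iii).

\vskip3pt

\noindent \textsc{Step 3.} Let $\mathcal{M}$ be the unital $*$-algebra generated by the operators $c_z = \rho^z \sigma^{-z}$ with $z \in \C$, and define $\mathcal{M}'$ in the same way. If $x$ is a nonempty product of $c_z$'s and their adjoints, then $\tr(\sigma x)$ is a word trace. Hence, for any $*$-polynomial $x$ in the generators and its counterpart $x'$, condition iii) gives
$$\tr(\sigma x) = \tr(\sigma' x') \qquad \text{and} \qquad \tr(\sigma x^*x) = \tr \big( \sigma' (x')^*x' \big).$$
Since $\sigma$ and $\sigma'$ are invertible, $x \mapsto x'$ is a well-defined $*$-isomorphism $\theta: \mathcal{M} \to \mathcal{M}'$ which preserves the states.

We have $\sigma^{it} c_z \sigma^{-it} = c_{it}^* c_{z+it}$, so $\mathcal{M}$ is invariant under the modular group of $\sigma$. Takesaki's theorem \cite{T} says that such a subalgebra is the range of a conditional expectation $\mathsf{E}$ on $\M_d$ which preserves the state $\sigma$. The map $\Psi = \theta \circ \mathsf{E}$ is unital and completely positive, and $\tr(\sigma' \Psi(x)) = \tr(\sigma x)$ for all $x \in \M_d$. Put $c = c_{1/2}$, so that $\rho = c \sigma c^*$ and $\rho' = \theta(c) \sigma' \theta(c)^*$. Then
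$$\tr \big( \rho' \Psi(x) \big) = \tr \big( \sigma' \theta(c^* \mathsf{E}(x) c) \big) = \tr \big( \sigma \mathsf{E}(c^*xc) \big) = \tr(\rho x).$$
The adjoint of $\Psi$ is thus a channel which sends $X'$ to $X$. By symmetry, $X \sim X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Equivalent dichotomies have the same divergences by Theorem \ref{A}. Conversely, assume that all the divergences agree. For constant $s$ and $u=1$ we have $Q_{s,u}(X) = \tr(\sigma^s \rho^{1-s})$. Letting $s \to 0$ gives
$$\tr \big( (\sigma')^0 \rho' \big) = \tr(\sigma^0 \rho) = 1,$$
so $\operatorname{supp} \rho' \subset \operatorname{supp} \sigma'$. Restricting each dichotomy to the support of its second state gives an equivalent dichotomy, and Theorem \ref{main} applies.

For the last assertion, note that $X^{\ten n} \succeq (X')^{\ten m}$ implies $n \, \mathbb{D}(X) \ge m \, \mathbb{D}(X')$ for every additive monotone. If both rates are at least $1$, then all additive monotones agree on $X$ and $X'$.
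\end{proof}

\chapter{Disjoint supports}

In this chapter we prove Theorem \ref{C}. All dichotomies satisfy $\rho \sigma \neq 0$. The function $\Lambda_X$ is then finite and continuous on $[0,1]^2$, and it is additive under tensor products. By H\"older's inequality,
\begin{equation} \label{holder}
\Lambda_X \ge - \log \|\rho^0 \sigma^0\|_\infty \ge 0.
\end{equation}
The middle term is positive exactly when the supports are disjoint.

For $0<\alpha<1$ and $z \ge \max(\alpha,1-\alpha)$, the quantity
$$\tr \big( \rho^{\alpha/2z} \sigma^{(1-\alpha)/z} \rho^{\alpha/2z} \big)^z$$
does not decrease under channels \cite{AD,H}. For $\alpha = a/(a+b)$ and $z = 1/(a+b)$ it equals $\exp(-2z\Lambda_X(a,b))$. Passing to the boundary of the square by continuity, we get
\begin{equation} \label{dpi}
X \succeq X' \quad \Rightarrow \quad \Lambda_X \ge \Lambda_{X'}.
\end{equation}

\section{Factorization of the overlap}

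The first lemma reduces the construction of a channel to a factorization of $\rho^0 \sigma^0$ as a row times a column. Each factor obeys two size conditions, as in the factorization of intersection spaces in \cite{JP}. For pure states it is related to the Gram matrix criterion of \cite{CJW}.

\begin{lemma} \label{gluing}
Suppose there are finitely many operators $F_\iota = F_\iota \rho^0$ and $G_\iota = G_\iota \sigma^0$, from the space of $X$ to the space of $X'$, such that $\sum_\iota F_\iota^* G_\iota = \rho^0 \sigma^0$ and
$$\sum_\iota F_\iota^* F_\iota \le \rho^0, \quad \sum_\iota F_\iota \rho F_\iota^* \le \rho', \quad \sum_\iota G_\iota^* G_\iota \le \sigma^0, \quad \sum_\iota G_\iota \sigma G_\iota^* \le \sigma'.$$
Then $X \succeq X'$.
\end{lemma}

\begin{proof}
Let $D = \rho^0 - \sum F_\iota^* F_\iota$ and $\delta = \rho' - \sum F_\iota \rho F_\iota^*$. Both are positive and $\tr(D\rho) = \tr \delta$. If this number is zero, both vanish. Otherwise, add to the $F$'s the Kraus operators of $x \mapsto \tr(Dx) \, \delta / \tr \delta$, with the corresponding $G$'s equal to $0$. Do the same for $\sigma$. We may thus assume that all four inequalities are equalities.

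The columns $V = (F_\iota)_\iota$ and $W = (G_\iota)_\iota$ now satisfy
$$V^*V = \rho^0, \qquad W^*W = \sigma^0, \qquad V^*W = \rho^0 \sigma^0.$$
So $\xi + \eta \mapsto V\xi + W\eta$, for $\xi \in \operatorname{supp} \rho$ and $\eta \in \operatorname{supp} \sigma$, is a well-defined isometry on the sum of the supports. Extend it to an isometry on the whole space, enlarging the index set if necessary. Tracing out the index gives a channel which sends $X$ to $X'$.
\end{proof}

A \emph{block} $\beta$ of $X$ consists of numbers $p,q,\gamma>0$ and two orthonormal systems $(e_k)_{k \le N}$ and $(f_k)_{k \le N}$ such that
$$\rho e_k = p e_k, \qquad \sigma f_k = q f_k, \qquad \langle e_k, f_l \rangle = \gamma \delta_{kl}.$$
We attach to it an operator and an affine \emph{cost} function,
$$\Gamma_\beta = \gamma \sum_{k=1}^N e_k f_k^*, \qquad \mathsf{c}_\beta(a,b) = - \log \big( \gamma \, (Np)^{a/2} (Nq)^{b/2} \big).$$
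A tensor product of blocks is a block of the tensor product, and costs add.

\begin{lemma} \label{oneblock}
Let $\beta$ and $\beta'$ be blocks of $X$ and $X'$ with $\mathsf{c}_\beta \ge \mathsf{c}_{\beta'} + \log M$ on $[0,1]^2$. Then $\Gamma_\beta = \sum_\iota F_\iota^* G_\iota$, where $F_\iota = F_\iota \rho^0$ and $G_\iota = G_\iota \sigma^0$ satisfy the four inequalities of Lemma \ref{gluing} with right-hand sides divided by $M$.
\end{lemma}

\begin{proof}
Put $x = \min(1, N'p'/Np)$ and $y = \min(1, N'q'/Nq)$. The hypothesis, at the appropriate corner of the square, says that
$$\kappa = \frac{\gamma}{\gamma' \sqrt{xy}} \le \frac1M.$$
For $k \le N$ and $l \le N'$ define
$$F_{kl} = \sqrt{\kappa x/N'} \ e_l' e_k^* \qquad \text{and} \qquad G_{kl} = \sqrt{\kappa y/N'} \ f_l' f_k^*.$$
Then $\sum F_{kl}^* G_{kl} = \kappa \sqrt{xy} \, \gamma' \sum_k e_k f_k^* = \Gamma_\beta$. Moreover,
$$\sum_{k,l} F_{kl}^* F_{kl} = \kappa x \sum_k e_k e_k^* \le \kappa \rho^0, \qquad \sum_{k,l} F_{kl} \rho F_{kl}^* = \frac{\kappa x Np}{N'} \sum_l e_l' (e_l')^* \le \kappa \rho'.$$
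The estimates for the $G$'s are the same.
\end{proof}

\section{The conversion rate}

\begin{lemma} \label{blocks}
Let $X$ act on $\C^d$ and put $M_n = (n+1)^{d^2+2d}$.
\begin{itemize}
\item[i)] Every block $\beta$ of $X^{\ten n}$ satisfies $\mathsf{c}_\beta \ge n \Lambda_X$.
\item[ii)] There is a set $\mathcal{B}_n$ of at most $M_n$ blocks of $X^{\ten n}$ such that
$$(\rho^0 \sigma^0)^{\ten n} = \sum_{\beta \in \mathcal{B}_n} \Gamma_\beta \qquad \text{and} \qquad \min_{\beta \in \mathcal{B}_n} \mathsf{c}_\beta \le n \Lambda_X + \log M_n.$$
\end{itemize}
\end{lemma}

\begin{proof}
Multiply $(\rho^{a/2} \sigma^{b/2})^{\ten n}$ on the left by the projection onto the span of the $e_k$ and on the right by the projection onto the span of the $f_k$. The result is $p^{a/2} q^{b/2} \Gamma_\beta$, whose norm of exponent $2/(a+b)$ is $e^{-\mathsf{c}_\beta(a,b)}$. This proves i).

Each of $\rho^{\ten n}$ and $\sigma^{\ten n}$ has at most $(n+1)^d$ distinct nonzero eigenvalues. Let $E_p$ and $E'_q$ be the corresponding spectral projections. They belong to the algebra of permutation invariant operators, whose dimension is at most $(n+1)^{d^2}$. So $E_p E'_q$ has at most $(n+1)^{d^2}$ distinct singular values. Grouping the terms of a singular value decomposition of $E_p E'_q$ by singular value, we write it as a sum of operators $\Gamma_\beta$. Let $\mathcal{B}_n$ consist of all these blocks. Then
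$$(\rho^{a/2} \sigma^{b/2})^{\ten n} = \sum_{\beta \in \mathcal{B}_n} p_\beta^{a/2} q_\beta^{b/2} \, \Gamma_\beta.$$
The first claim in ii) is the case $a=b=0$. The second follows from the triangle inequality, since $2/(a+b) \ge 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By \eqref{dpi} and additivity, the rate is at most the stated infimum. Let $r>0$ be smaller than the infimum. Since the supports are disjoint, $\Lambda_X>0$ by \eqref{holder}. By compactness there is $\eta>0$ with
$$\Lambda_X \ge r \Lambda_{X'} + 3 \eta \quad \text{on} \quad [0,1]^2.$$
Apply Lemma \ref{blocks} to $X'$, and fix $m_0$ so large that $r \log M'_{m_0} \le \eta m_0$. Let $\mathsf{c}_1, \ldots, \mathsf{c}_J$ be the costs of the blocks in $\mathcal{B}'_{m_0}$. For every $\beta \in \mathcal{B}_n$ and at every point of the square,
$$\frac{rn}{m_0} \min_j \mathsf{c}_j \le rn \Lambda_{X'} + \eta n \le \mathsf{c}_\beta - 2 \eta n.$$
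All the costs are affine. By the minimax theorem there is a probability vector $(t_j)$, depending on $\beta$, such that
$$\frac{rn}{m_0} \sum_j t_j \mathsf{c}_j \le \mathsf{c}_\beta - 2 \eta n \quad \text{on} \quad [0,1]^2.$$

Take the tensor product of $\lceil t_j rn/m_0 \rceil$ copies of the $j$-th block, for $1 \le j \le J$. This uses between $rn$ and $rn + Jm_0$ copies of $X'$. Tensoring with boundedly many copies of a fixed block of $X'$, we obtain a block $\beta'$ of $(X')^{\ten m}$ with $m = \lceil rn \rceil + Jm_0$. Its cost satisfies
$$\mathsf{c}_{\beta'} \le \mathsf{c}_\beta - 2 \eta n + C,$$
where $C$ does not depend on $n$ or $\beta$. For large $n$ the right-hand side is at most $\mathsf{c}_\beta - \log M_n$.

Apply Lemma \ref{oneblock} with $M = M_n$ to each $\beta \in \mathcal{B}_n$, and collect the resulting operators. By Lemma \ref{blocks} ii) they satisfy the hypotheses of Lemma \ref{gluing}. Hence $X^{\ten n} \succeq (X')^{\ten m} \succeq (X')^{\ten \lfloor rn \rfloor}$.
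\end{proof}

A small supply of pure states removes the hypothesis on the supports.

\begin{corollary} \label{assisted}
Let $\Pi$ be a pair of pure states whose overlap has modulus $\gamma \in (0,1)$. Let $X$ and $X'$ be dichotomies with $\rho\sigma \neq 0$ and $\rho'\sigma' \neq 0$. Then $\Lambda_X \ge \Lambda_{X'}$ on $[0,1]^2$ if and only if, for every $\varepsilon>0$ and all large $n$,
$$X^{\ten n} \ten \Pi^{\ten \lceil \varepsilon n \rceil} \succeq (X')^{\ten n}.$$
\end{corollary}

\begin{proof}
The function $\Lambda_\Pi$ is the constant $\log(1/\gamma)$, so the conversions imply $\Lambda_X \ge \Lambda_{X'}$ by \eqref{dpi}. Conversely, fix an integer $k \ge 1/\varepsilon$. The dichotomy $X^{\ten k} \ten \Pi$ has disjoint supports. By Theorem \ref{C}, it converts into $(X')^{\ten k}$ at some rate larger than $1$. Use $\lfloor n/k \rfloor$ copies of it and discard what is left over.
\end{proof}

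\chapter{Time reversal}

We now prove Theorem \ref{D}. Let $A = \operatorname{diag}(a_0,a_1,a_2)$ with $a_0>a_1>a_2>0$. Let $B = (B_{jk})_{0 \le j,k \le 2}$ be positive definite with
$$\chi = \operatorname{Im} \big( B_{01} B_{12} B_{20} \big) \neq 0.$$
After rescaling $A$ and $B$, the matrices $\sigma = B^{-1}$ and $\rho = \sigma^{1/2} A \sigma^{1/2}$ have trace one. We set $X = (\rho,\sigma)$. Passing to $X^\tp$ amounts to replacing $B$ by $\overline{B}$.

\begin{proposition} \label{positive}
The dichotomies $X \ten X$ and $X \ten X^\tp$ are not interconvertible by positive trace preserving maps.
\end{proposition}

\begin{proof}
Let $(\mu,\nu)$ be either dichotomy. A positive trace preserving map does not increase $\phi(t) = \tr(\mu - t\nu)_+$. So it suffices to show that the two functions $\phi$ differ.

Let $V = \nu^{-1}$, which is $B \ten B$ or $B \ten \overline{B}$, and let $t(\lambda)$ be the largest eigenvalue of
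$$\nu^{-1/2} (\mu - \lambda) \nu^{-1/2} = A \ten A - \lambda V.$$
For small $\lambda>0$ we have $a_0a_1 < t(\lambda) < a_0^2$. By the law of inertia, $\mu - t(\lambda) \nu$ then has exactly one positive eigenvalue. This eigenvalue is $\lambda$, because $\mu - t(\lambda)\nu - \lambda$ is negative semidefinite and singular. Thus $\phi(t(\lambda)) = \lambda$. The function $\phi$ is convex and vanishes for large $t$, so it is strictly decreasing where it is positive. Hence $\phi$ determines $t(\lambda)$ for small $\lambda>0$.

The eigenvalue $a_0^2$ of $A \ten A$ is simple. Index the basis by pairs $j=(j_1,j_2)$, write $o=(0,0)$, and put $g_j = (a_0^2 - a_{j_1}a_{j_2})^{-1}$ for $j \neq o$. By the perturbation series of a simple eigenvalue, the coefficient of $-\lambda^3$ in $t(\lambda)$ is the real number
$$\sum_{j,k \neq o} g_j g_k V_{oj} V_{jk} V_{ko} - V_{oo} \sum_{j \neq o} g_j^2 |V_{oj}|^2.$$
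The second term is the same for both choices of $V$. With $b_{jk} = B_{0j}B_{jk}B_{k0}$, the product $V_{oj}V_{jk}V_{ko}$ is $b_{j_1k_1} b_{j_2k_2}$ in one case and $b_{j_1k_1} \overline{b_{j_2k_2}}$ in the other. All the $b_{jk}$ are real except for $\operatorname{Im} b_{12} = - \operatorname{Im} b_{21} = \chi$. So the two coefficients differ by
$$-2 \sum_{j,k \neq o} g_j g_k \operatorname{Im} b_{j_1k_1} \operatorname{Im} b_{j_2k_2} = -4 \chi^2 \big( g_{(1,1)} g_{(2,2)} - g_{(1,2)}^2 \big).$$
This is not zero, since
$$(a_0^2 - a_1a_2)^2 - (a_0^2 - a_1^2)(a_0^2 - a_2^2) = a_0^2 (a_1-a_2)^2 > 0. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
\textsc{Part} ii). The first assertion is Proposition \ref{positive}. Transposition is a positive trace preserving involution. So every member $\mathbb{D}$ of a family which characterizes interconvertibility by positive maps satisfies $\mathbb{D}(X) = \mathbb{D}(X^\tp)$. If $\mathbb{D}$ is additive, it then takes the same value on $X \ten X$ and $X \ten X^\tp$. No such family can therefore exist.

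\vskip3pt

\noindent \textsc{Part} i). If $X \sim X^\tp$, then $X \ten X \sim X \ten X^\tp$, against Proposition \ref{positive}. So $X \not\sim X^\tp$. By Theorem \ref{B}, one of the rates $\mathrm{R}(X \to X^\tp)$ and $\mathrm{R}(X^\tp \to X)$ is less than $1$. They are equal, because a channel composed with transposition on both sides is again a channel. On the other hand, $\mathrm{R}(X \to X) \ge 1$, and invariant monotones do not distinguish the targets $X$ and $X^\tp$.

\vskip3pt

\noindent \textsc{Part} iii). The dichotomy $Y = (\mu,\nu)$ has disjoint supports and $\Lambda_Y = \Lambda_{Y^\tp}$. By Theorem \ref{C}, both conversion rates between $Y$ and $Y^\tp$ are $1$. Hence every additive monotone agrees on them.

Suppose that $Y \sim Y^\tp$. Then the invertible dichotomy
$$Y_\varepsilon = \Big( \frac{\mu + \varepsilon \nu}{1+\varepsilon}, \frac{\nu + \varepsilon \mu}{1+\varepsilon} \Big)$$
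is equivalent to its transpose, through the same channels. By Theorem \ref{main}, $Y_\varepsilon$ and $Y_\varepsilon^\tp$ have the same word traces. When all exponents have positive real part, we may let $\varepsilon \to 0$. If $\gamma$ is the modulus of the overlap of $\Pi$, this gives
$$\gamma^{2k} \tau_X(z,w) = \gamma^{2k} \tau_{X^\tp}(z,w).$$
By analytic continuation, $X$ and $X^\tp$ have the same word traces. Theorem \ref{main} now gives $X \sim X^\tp$, a contradiction.
\end{proof}

\begin{remark}
Theorems \ref{C} and \ref{D} show that the functions $\Lambda$ determine the exact rate when the source has disjoint supports, and do not determine it when the source is invertible. In the second case each profile gives an upper bound $\mathbb{D}_{s,u}(X)/\mathbb{D}_{s,u}(X')$ for the rate. We do not know a matching lower bound.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} K.M.R. Audenaert and N. Datta, \emph{$\alpha$-$z$-R\'enyi relative entropies}. J. Math. Phys. \textbf{56} (2015), 022202.

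\bibitem{Be} S. Beigi, \emph{Sandwiched R\'enyi divergence satisfies data processing inequality}. J. Math. Phys. \textbf{54} (2013), 122202.

\bibitem{Bl} D. Blackwell, \emph{Equivalent comparisons of experiments}. Ann. Math. Statist. \textbf{24} (1953), 265--272.

\bibitem{BST} F. Buscemi, D. Sutter and M. Tomamichel, \emph{An information-theoretic treatment of quantum dichotomies}. Quantum \textbf{3} (2019), 209.

\bibitem{CJW} A. Chefles, R. Jozsa and A. Winter, \emph{On the existence of physical transformations between sets of quantum states}. Int. J. Quantum Inf. \textbf{2} (2004), 11--21.

\bibitem{CCRSW} R. Coifman, M. Cwikel, R. Rochberg, Y. Sagher and G. Weiss, \emph{A theory of complex interpolation for families of Banach spaces}. Adv. Math. \textbf{43} (1982), 203--229.

\bibitem{CJ} M. Cwikel and S. Janson, \emph{Real and complex interpolation methods for finite and infinite families of Banach spaces}. Adv. Math. \textbf{66} (1987), 234--290.

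\bibitem{D} A. Devinatz, \emph{The factorization of operator valued functions}. Ann. of Math. \textbf{73} (1961), 458--495.

\bibitem{GLW} N. Galke, L. van Luijk and H. Wilming, \emph{Sufficiency of R\'enyi divergences}. IEEE Trans. Inform. Theory \textbf{70} (2024).

\bibitem{GJ} M. Gu\c{t}\u{a} and A. Jen\v{c}ov\'a, \emph{Local asymptotic normality in quantum statistics}. Comm. Math. Phys. \textbf{276} (2007), 341--379.

\bibitem{H} F. Hiai, \emph{Concavity of certain matrix trace and norm functions}. Linear Algebra Appl. \textbf{439} (2013), 1568--1589.

\bibitem{JP} M. Junge and J. Parcet, \emph{Theory of amalgamated $L_p$ spaces in noncommutative probability}. arXiv:math/0511406.

\bibitem{KA} F. Kubo and T. Ando, \emph{Means of positive linear operators}. Math. Ann. \textbf{246} (1980), 205--224.

\bibitem{LC} L. Le Cam, \emph{Asymptotic Methods in Statistical Decision Theory}. Springer, 1986.

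\bibitem{Ma} K. Matsumoto, \emph{A new quantum version of $f$-divergence}. arXiv:1311.4722.

\bibitem{MBV} M. Mosonyi, G. Bunth and P. Vrana, \emph{Geometric relative entropies and barycentric R\'enyi divergences}. Linear Algebra Appl. \textbf{699} (2024).

\bibitem{MPST} X. Mu, L. Pomatto, P. Strack and O. Tamuz, \emph{From Blackwell dominance in large samples to R\'enyi divergences and back again}. Econometrica \textbf{89} (2021), 475--506.

\bibitem{MDSFT} M. M\"uller-Lennert, F. Dupuis, O. Szehr, S. Fehr and M. Tomamichel, \emph{On quantum R\'enyi entropies: a new generalization and some properties}. J. Math. Phys. \textbf{54} (2013), 122203.

\bibitem{PVW} C. Perry, P. Vrana and A.H. Werner, \emph{The semiring of dichotomies and asymptotic relative submajorization}. IEEE Trans. Inform. Theory \textbf{68} (2022), 311--321.

\bibitem{Pe} D. Petz, \emph{Quasi-entropies for finite quantum systems}. Rep. Math. Phys. \textbf{23} (1986), 57--65.

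\bibitem{Q} Y. Qiu, \emph{On the effect of rearrangement on complex interpolation for families of Banach spaces}. Rev. Mat. Iberoam. \textbf{31} (2015).

\bibitem{T} M. Takesaki, \emph{Conditional expectations in von Neumann algebras}. J. Funct. Anal. \textbf{9} (1972), 306--321.

\bibitem{U} A. Uhlmann, \emph{Relative entropy and the Wigner--Yanase--Dyson--Lieb concavity in an interpolation theory}. Comm. Math. Phys. \textbf{54} (1977), 21--32.

\bibitem{VTH} F. Verhagen, M. Tomamichel and E. Haapasalo, \emph{Conditions for large-sample majorization of pairs of flat states in terms of $\alpha$-$z$ relative entropies}. Preprint, 2025.

\bibitem{WW} X. Wang and M.M. Wilde, \emph{Resource theory of asymmetric distinguishability}. Phys. Rev. Research \textbf{1} (2019), 033170.

\bibitem{WM} N. Wiener and P. Masani, \emph{The prediction theory of multivariate stochastic processes I}. Acta Math. \textbf{98} (1957), 111--150.

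\bibitem{WWY} M.M. Wilde, A. Winter and D. Yang, \emph{Strong converse for the classical capacity of entanglement-breaking and Hadamard channels via a sandwiched R\'enyi relative entropy}. Comm. Math. Phys. \textbf{331} (2014), 593--622.

\end{thebibliography}

\end{document}
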